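\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Charney's conjecture for rotating shallow water]{Charney's conjecture for the inviscid rotating shallow water system, within and beyond the elliptic regime}
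\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q86; 35R30; 76U60; 93B53}
\keywords{Data assimilation, Charney's conjecture, shallow water, nudging, partial dissipation}

\begin{abstract}
Charney's conjecture asserts that the wind can be recovered from the history of the mass field. We study it for the nonlinear inviscid rotating shallow water system on the two-dimensional torus, the total momentum being prescribed.

First, we prove that a nudging scheme driven by the mass field converges locally, at an arbitrarily large exponential rate, to any smooth flow whose absolute vorticity exceeds its strain rate. No smallness of the flow is needed, and this ellipticity threshold cannot be lowered. At small Rossby number, the scheme may be started from rest.

Second, we show that ellipticity is not needed for the mass field to determine the wind. Uniqueness and Lipschitz stability hold on any time interval under an explicit condition on the fluid particles, which is satisfied for an open dense set of initial data, whatever the rate of rotation.
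\end{abstract}

\maketitle

\section*{Introduction}

The idea that the winds of the atmosphere can be inferred from its mass distribution was put to the test by Charney, Halem and Jastrow \cite{CHJ}. They repeatedly inserted the temperature of a reference run into a circulation model, and saw the computed winds approach the reference ones. What is now called Charney's conjecture (see \cite{FLT}, and \cite{DHR} for a recent account) has two parts: the history of the mass field should determine the wind, and a model that is fed with this history should converge to the true state.

The standard setting for a theoretical study is the system
$$\left\{\begin{aligned}
&\dd_th+\dv(hu)=0,\\
&\dd_tu+u\cdot\nabla u+fu^\perp+\nabla\Phi=0,
\end{aligned}\right.\leqno(SW)$$
where $h>0$ is the thickness of a fluid layer, $u$ its velocity and $f\in\R$ the Coriolis parameter. The choice $\Phi=gh$ gives the rotating shallow water equations. The same system holds on each isentropic surface of the adiabatic inviscid primitive equations, with $h$ the isentropic density and $\Phi$ the Montgomery potential \cite{HH}. In a stably stratified atmosphere these two functions are computed from the temperature and the surface pressure. We call the pair $(h,\Phi)$ the \emph{mass field}. Except in Theorem \ref{t:sw}, no relation between $h$ and $\Phi$ is assumed.
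\smallbreak
On the first part of the conjecture, the closest work is that of Ghil, Shkoller and Yangarber \cite{GSY}. Extending Charney's balance equation \cite{Ch}, they derived an exact diagnostic system for the wind in terms of the mass field and its time derivatives, and gave a positive answer on this basis. The diagnostic system is elliptic where the absolute vorticity $\omega$ and the strain $S$ satisfy $|\omega|>|S|$. This condition fails in parts of the real atmosphere. The system is then of mixed type, and we know of no uniqueness or stability theorem in that case.

On the second part, the classical analyses are linear (see e.g.\ Talagrand \cite{Ta}). Auroux and Bonnabel \cite{AB} built an observer for the two-dimensional shallow water equations from height measurements. They proved convergence for the non-rotating system linearized at rest, and regarded the nonlinear system as out of reach. Nonlinear results are known in situations where no independent vorticity has to be recovered. Giesselmann, Gugat and Kunkel \cite{GGK} treat the one-dimensional barotropic Euler equations. Farhat, Lunasin and Titi \cite{FLT} prove the conjecture for the viscous planetary geostrophic model, in which the velocity is a function of the temperature at the same instant.
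\medbreak
We here address both parts for the nonlinear system $(SW)$ on the torus. Our first result is the exponential convergence of a nudging scheme for all smooth flows with $\omega>|S|$. To our knowledge, it is the first convergence theorem from mass observations for a nonlinear inviscid model in more than one dimension. The difficulty is that the feedback acts on the thickness, whereas the error to be removed is mainly vortical, may be amplified by the flow, and sees no viscosity. We use two tools from the theory of partially dissipative hyperbolic systems. One is a Lyapunov functional with a cross term (Shizuta and Kawashima \cite{SK}, Beauchard and Zuazua \cite{BZ}). The other is to estimate separately a \emph{damped mode}, that is, a combination of the unknowns which solves a directly damped equation, as done by Crin-Barat and Danchin \cite{CBD1,CBD2}. We exhibit such a mode for the error around an arbitrary flow. Its damping rate is bounded below by a multiple of $\omega-|S|$, with a factor that can be chosen freely.

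Our second result goes beyond the elliptic regime. The diagnostic system expresses the dynamics at a single instant. We show that the constraints at different instants can be carried along the fluid particles to a common time. Taken together, they give an elliptic inequality even when none of them is elliptic. This yields uniqueness and Lipschitz stability for generic flows, including for $f=0$, where no periodic flow is elliptic.
\medbreak
The results are stated in Section \ref{s:main}. Section \ref{s:nudge} deals with the nudging scheme, and Section \ref{s:det} with the determination of the wind. In Section \ref{s:sw}, we specialize to $\Phi=gh$, prove genericity and give a counterexample. A commutator lemma and two elliptic estimates are proved in the Appendix.

\section{Main results}\label{s:main}

We begin with some notation. All functions are defined on $\T^2=(\R/2\pi\Z)^2$, and $\mean\cdot$ is the mean value. We write $Jv=v^\perp=(-v_2,v_1)$ and $\nabla^\perp=J\nabla$. The orthogonal projectors on gradients and on mean-free solenoidal fields are
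$$\cQ\triangleq\nabla\Delta^{-1}\dv\quad\hbox{and}\quad\cP\triangleq\Id-\cQ-\mean\cdot .$$
The matrix $J$ exchanges their ranges. The absolute vorticity and the complex strain of $u$ are
$$\omega\triangleq f+\curl u\quad\hbox{and}\quad S\triangleq(\dd_1u_1-\dd_2u_2)+i(\dd_1u_2+\dd_2u_1).$$

The total momentum $I(t)\triangleq\mean{hu}$ satisfies $I'+fJI=-\mean{h\nabla\Phi}$. It is thus known for all time from the mass field and the two numbers $I(0)$. These numbers cannot be dispensed with in general, as shown by the inertial oscillations $h\equiv1$, $u=e^{-ftJ}u_0$ with $u_0$ constant. If $\Phi=gh$, one may simply work with flows of zero momentum.
\smallbreak
Given two gains $\sigma$ and $\mu$, we consider the following scheme for $(\wt h,\wt u)$:
$$\left\{\begin{aligned}
&\dd_t\wt h+\dv(h\wt u)=-\mu(\wt h-h),\\
&\dd_t\wt u+\wt u\cdot\nabla\wt u+f\wt u^\perp+\nabla\Phi=-\frac{\mu^2}h(\nabla+\sigma\nabla^\perp)(\wt h-h)-\frac\mu h\bigl(\mean{h\wt u}-I\bigr).
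\end{aligned}\right.\leqno(N)$$
It involves only $h$, $\Phi$ and $I$. The observed mass field is inserted in the mass flux and in the pressure force, and $\wt h$ is relaxed toward $h$ as in \cite{HA}. A feedback in $\nabla(\wt h-h)$ is used in \cite{AB}, and the term in $\nabla^\perp(\wt h-h)$ is a continuous version of the geostrophic wind correction of meteorologists \cite{KM}. We measure the error by
$$\cN(t)\triangleq\|h(\wt u-u)\|_{H^s}+\sigma\|\cQ(h(\wt u-u))\|_{H^s}+\sigma\mu\|\wt h-h\|_{H^s}.$$

\begin{Thm}\label{t:nudge}
Let $s>2$, $M\geq1$ and $\gamma>0$. There exist positive constants $\sigma_0\geq1$, $K$, $\varepsilon_0$ and $C$, depending only on $(s,M,\gamma)$, with the following property. Let $0<T\leq\infty$, and let $(h,u)\in\mathcal C([0,T);H^{s+1})$ solve $(SW)$ with $\nabla\Phi\in\mathcal C([0,T);H^s)$. Assume that on $[0,T)$,
\begin{equation}\label{eq:hyp}
|f|+\|(h,u)\|_{H^{s+1}}+\|1/h\|_{L^\infty}\leq M\quad\hbox{and}\quad\omega-|S|\geq\gamma .
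\end{equation}
If $\sigma\geq\sigma_0$, $\mu\geq K\sigma$ and the data $(\wt h_0,\wt u_0)\in H^s$ satisfy $\cN(0)\leq\varepsilon_0$, then $(N)$ has a unique solution in $\mathcal C([0,T);H^{s-1})\cap L^\infty(0,T;H^s)$, and
\begin{equation}\label{eq:decay}
\cN(t)\leq Ce^{-\gamma\sigma t/4}\cN(0)\quad\hbox{for all }\ t\in[0,T).
\end{equation}
\end{Thm}

\begin{Rmk}
The conditions $\wt h_0=h(0)$ and $\dv(h(0)\wt u_0)=-\dd_th(0)$ can be imposed from the observations. Then $\cN(0)=\|h(0)(\wt u_0-u(0))\|_{H^s}$. The size of the admissible initial errors is thus independent of the gains, while the rate is as large as we wish. In particular, the theorem is also meaningful for flows with a finite lifespan.
\end{Rmk}

\begin{Rmk}
The flow need not be small or stable. For instance, for $\Phi=gh$, the steady jets $u=(U(x_2),0)$ with $g\dd_2h=-fU$ are covered as soon as $f>0$ and $U'<f/2$, however strong the cyclonic shear.
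\end{Rmk}

\begin{Rmk}\label{r:wind}
If ellipticity fails in some region, it is enough to observe the wind there. Let $\chi\geq0$ satisfy $\|\chi\|_{H^s}\leq M$, and add $-\sigma h^{-1}\cP(\chi h(\wt u-u))$ to the right-hand side of the second equation of $(N)$. Then the theorem holds with $\omega-|S|+\chi\geq\gamma$ in \eqref{eq:hyp}.
\end{Rmk}

At small Rossby number, no first guess of the wind is needed.

\begin{Cor}
Let $s>2$ and $M\geq1$. There exist $c,\sigma_0,K,C>0$, depending only on $s$ and $M$, such that the following holds. Let $f>0$, and let $(h,u)$ be a solution with the regularity of Theorem \ref{t:nudge} such that
$$\|h\|_{H^{s+1}}+\|1/h\|_{L^\infty}\leq M\quad\hbox{and}\quad\|u\|_{H^{s+1}}\leq cf\quad\hbox{on }\ [0,T).$$
If $\sigma=\sigma_0$ and $\mu\geq K\sigma_0f$, then the solution of $(N)$ with data $(h(0),0)$ exists on $[0,T)$ and
$$\|(\wt u-u)(t)\|_{H^s}\leq Ce^{-\sigma_0ft/8}\|u(0)\|_{H^s}.$$
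\end{Cor}
\begin{proof}
Replacing $(t,u,\wt u,\Phi,\mu)$ by $(ft,u/f,\wt u/f,\Phi/f^2,\mu/f)$ reduces both systems to the case $f=1$. If $c$ is small, then \eqref{eq:hyp} holds with $M+2$ and $\gamma=1/2$, and $\cN(0)\leq C\sigma_0\|u(0)\|_{H^s}\leq\varepsilon_0$. We apply Theorem \ref{t:nudge} and scale back.
\end{proof}

We now turn to flows that are not elliptic. Let $X(t,a)$ be the flow of $u$, with $X(0,a)=a$, and set
$$q\triangleq\frac\omega h\quad\hbox{and}\quad\Sigma\triangleq e^{ift}\frac Sh\cdotp$$
The potential vorticity $q$ is constant along particles. To each particle $a\in\T^2$ we attach its \emph{strain curve}
$$\Gamma_a\triangleq\{\Sigma(t,X(t,a)):0\leq t\leq T\}\subset\C .$$

\begin{Thm}\label{t:det}
Let $0<T<\infty$. Let $(h,u,\Phi)$ and $(\wh h,\wh u,\wh\Phi)$ be two solutions of $(SW)$ such that $h,1/h,u,\wh h,1/\wh h,\wh u$ are bounded by $M$ in $\mathcal C^2([0,T]\times\T^2)$. Assume one of the following conditions on the strain curves of the first solution:
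\begin{itemize}
\item[(A)] no curve $\Gamma_a$ is contained in a straight line;
\item[(B)] $q>0$ and $\wh q\geq0$ at time $0$, and no curve $\Gamma_a$ is contained in a straight line whose distance to the origin is at least $q(0,a)$.
\end{itemize}
Then
\begin{equation}\label{eq:stab}
\sup_{[0,T]}\|\wh u-u\|_{H^1}\leq CE,
\end{equation}
where $C$ depends only on $M$, $T$, $f$ and the first solution, and
$$E\triangleq\|\wh h-h\|_{\mathcal C^2([0,T]\times\T^2)}+\sup_{[0,T]}\|\nabla(\wh\Phi-\Phi)\|_{\mathcal C^1(\T^2)}+|\wh I(0)-I(0)|.$$
In particular, two such solutions with the same mass field and the same initial momentum coincide.
\end{Thm}

\begin{Rmk}
The two solutions need not be close to each other. The condition on the curves in $(B)$ holds if every particle satisfies $\omega>|S|$ at one instant of $[0,T]$, which may depend on the particle.
\end{Rmk}

\begin{Rmk}
By \eqref{eq:lag} below, $\Gamma_a$ lies on a line exactly when the principal axes of $\nabla^2\Phi$ along the particle stay fixed in the inertial frame, which turns with angular velocity $-f/2$. Hence non-uniqueness requires a particle with this property.
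\end{Rmk}

Our last statement shows that $(A)$ is typical, and that some hypothesis is needed in both theorems.

\begin{Thm}\label{t:sw}
Let $\Phi=gh$ with $g>0$.
\begin{enumerate}
\item For every $f\in\R$, there is an open dense set of data $(h_0,u_0)\in\mathcal C^\infty(\T^2)$ with $h_0>0$ whose solution satisfies $(A)$ on every interval $[0,T]$ on which it is smooth.
\item Let $f>0$. There are smooth steady solutions $(h_\varepsilon,u_\varepsilon^+)$ and $(h_\varepsilon,u_\varepsilon^-)$ with zero momentum, such that $u_\varepsilon^+\neq u_\varepsilon^-$ for all small $\varepsilon>0$. As $\varepsilon\to0$, both converge in $\mathcal C^\infty$ to one steady solution satisfying $\omega\geq|S|$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
By the second item, no algorithm based on the mass field and the momentum can converge, even locally, for all flows with $\omega-|S|\geq\gamma$ if $\gamma<0$.
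\end{Rmk}

\begin{Rmk}
Our results concern observations at full resolution, on a flat torus with constant $f$. We do not know whether positivity of the potential vorticity alone implies uniqueness, nor whether a nudging scheme without wind data converges under $(A)$ or $(B)$.
\end{Rmk}

\section{Proof of Theorem \ref{t:nudge}}\label{s:nudge}

Throughout this section, $\sigma\geq1$, and constants depend only on $(s,M,\gamma)$. They never depend on $\sigma$, $\mu$ or $T$.

\subsection{The error system and its damped mode}

Set
$$w\triangleq\wt u-u,\quad m\triangleq hw\quad\hbox{and}\quad p\triangleq\mu(\wt h-h).$$
The mass equation gives $(\dd_t+\wt u\cdot\nabla)h=-h\dv u+w\cdot\nabla h$. Subtracting $(SW)$ from $(N)$, we find that $(N)$ is equivalent to
\begin{equation}\label{eq:err}
\left\{\begin{aligned}
&\dd_tp+\mu\dv m+\mu p=0,\\
&\dd_tm+\wt u\cdot\nabla m+\cR m-(w\cdot\nabla h)w+\mu(\Id+\sigma J)\nabla p+\mu\mean m=0,
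\end{aligned}\right.
\end{equation}
where $\cR m\triangleq(\dv u)m+m\cdot\nabla u+fJm$. By \eqref{eq:hyp}, the operator $\cR$ and the multiplications by $h$, $1/h$ and $\nabla h$ are bounded on $H^s$.

The operator $\Pi\triangleq\cP-\sigma J\cQ$ annihilates constants and all fields of the form $(\Id+\sigma J)\nabla\varphi$. It therefore removes the terms containing $\mu$ from the second equation. We define
$$z\triangleq\Pi m,\quad b\triangleq\cQ m\quad\hbox{and}\quad y\triangleq(\Id+\sigma J)b+\mean m .$$
Then $z$ is solenoidal and mean-free, and
$$m=z+y,\quad\Pi z=z,\quad\Pi y=0 .$$
The next lemma will show that $z$ is a damped mode. We set $\Lambda\triangleq(1-\Delta)^{1/2}$.

\begin{Lem}\label{l:damp}
Let $Bv\triangleq2v\cdot\nabla u+fJv$. If $\dv v=0$, then
\begin{equation}\label{eq:cancel}
\cQ(u\cdot\nabla v+\cR v)=\cQ Bv .
\end{equation}
Moreover, there is $K_0>0$ such that the inner product
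$$(v,v')\triangleq(\Lambda^sv,\Lambda^sv')_{L^2}+K_0(v,v')_{L^2}$$
and its norm $\|\cdot\|$ satisfy
\begin{equation}\label{eq:garding}
(Bv,Jv)\geq\frac\gamma2\|v\|^2\quad\hbox{for all }\ v\in H^s .
\end{equation}
\end{Lem}
\begin{proof}
If $\dv v=0$, then $u\cdot\nabla v+(\dv u)v-v\cdot\nabla u$ is solenoidal. This gives \eqref{eq:cancel}.

Next, identifying $\xi\in\R^2$ with $\xi_1+i\xi_2$, we have pointwise
$$B\xi\cdot J\xi=\omega|\xi|^2+\operatorname{Im}(S\bar\xi^2)\geq\gamma|\xi|^2 .$$
Hence $(Bv,Jv)_{L^2}\geq\gamma\|v\|_{L^2}^2$. By Lemma \ref{l:com} and interpolation,
$$(\Lambda^sBv,J\Lambda^sv)_{L^2}\geq\gamma\|v\|_{H^s}^2-C\|v\|_{H^{s-1}}\|v\|_{H^s}\geq\frac\gamma2\|v\|_{H^s}^2-C'\|v\|_{L^2}^2 .$$
It suffices to take $K_0=2C'/\gamma$.
\end{proof}

We use this inner product in the rest of the section. Its norm is equivalent to that of $H^s$. The projectors $\cP$, $\cQ$ and $\mean\cdot$ remain orthogonal, and $J$ remains skew-adjoint. In the next three subsections, we consider a solution of \eqref{eq:err} that is smooth in $x$ and satisfies $\|m\|\leq1$, so that $\|w\|\leq C\|m\|$ and $\|\wt u\|\leq C$.

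\subsection{Estimate for the damped mode}

We apply $\Pi$ to the second equation of \eqref{eq:err} and write $\wt u=u+w$. Using \eqref{eq:cancel} with $v=z$, we obtain
$$\dd_tz-\sigma J\cQ Bz+\cP(u\cdot\nabla z+\cR z)+w\cdot\nabla z=F,$$
with
$$F\triangleq-[\Pi,u\cdot\nabla]y-\Pi\cR y-[\Pi,w\cdot\nabla]m+\Pi\bigl((w\cdot\nabla h)w\bigr).$$
Lemma \ref{l:com} gives $\|F\|\leq C\sigma(\|y\|+\|m\|^2)$. Since $Jz$ is a gradient, \eqref{eq:garding} yields
$$-(J\cQ Bz,z)=(\cQ Bz,Jz)=(Bz,Jz)\geq\frac\gamma2\|z\|^2 .$$
As $\cP z=z$, Lemma \ref{l:com} bounds the contribution of the other two terms on the left by $C\|z\|^2$. Therefore
\begin{equation}\label{eq:z}
\frac d{dt}\|z\|^2+\gamma\sigma\|z\|^2\leq C\|z\|^2+C\sigma\bigl(\|y\|+\|m\|^2\bigr)\|z\| .
\end{equation}

\subsection{Estimates for the gravity waves and for the mean}

Applying $\cQ$ instead of $\Pi$ gives the partially damped wave system
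$$\dd_tp+\mu\dv b+\mu p=0,\qquad\dd_tb+\wt u\cdot\nabla b+\mu\nabla p=G,$$
where
$$G\triangleq-[\cQ,\wt u\cdot\nabla]m-\cQ\bigl(\cR m-(w\cdot\nabla h)w\bigr)$$
satisfies $\|G\|\leq C\|m\|$. Since $\|b\|\leq\|m\|$, the energy method yields
\begin{equation}\label{eq:en}
\frac d{dt}\bigl(\|p\|^2+\|b\|^2\bigr)+2\mu\|p\|^2\leq C\|m\|\|b\| .
\end{equation}
To obtain dissipation on $b$, let $\varphi\triangleq\Delta^{-1}\dv b$. Then $b=\nabla\varphi$, $\|\varphi\|\leq\|b\|$, and
$$\dd_t\varphi+\mu(p-\mean p)=\Delta^{-1}\dv(G-\wt u\cdot\nabla b).$$
As $\Delta^{-1}\dv$ gains one derivative, the right-hand side has norm at most $C\|m\|$. Using also $(\varphi,\dd_tp)=\mu\|b\|^2-\mu(\varphi,p)$, we get
\begin{equation}\label{eq:cross}
-\frac d{dt}(\varphi,p)+\mu\|b\|^2-\mu(\varphi,p)-\mu\|p\|^2\leq C\|m\|\|p\| .
\end{equation}
The functional
$$\cL\triangleq\|p\|^2+\|b\|^2-(\varphi,p)$$
lies between $\frac12(\|p\|^2+\|b\|^2)$ and $\frac32(\|p\|^2+\|b\|^2)$. The sum of \eqref{eq:en} and \eqref{eq:cross} gives
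$$\frac d{dt}\cL+\mu\cL\leq C\|m\|\sqrt\cL .$$
Finally, taking the mean in \eqref{eq:err} shows that $|\frac d{dt}\mean m+\mu\mean m|\leq C\|m\|$. Hence $Y\triangleq(\sigma^2\cL+\|\mean m\|^2)^{1/2}$ satisfies
\begin{equation}\label{eq:Y}
\frac d{dt}Y^2+\mu Y^2\leq C\sigma\|m\|Y .
\end{equation}

\subsection{Closing the estimates}

Set $Z\triangleq\|z\|$. From the definitions,
\begin{equation}\label{eq:equiv}
\|y\|\leq CY,\quad\|m\|\leq C(Z+Y)\quad\hbox{and}\quad C^{-1}\cN\leq Z+Y\leq C\cN .
\end{equation}
Adding \eqref{eq:z} and \eqref{eq:Y}, we obtain
$$\frac d{dt}(Z^2+Y^2)+\gamma\sigma Z^2+\mu Y^2\leq C_1Z^2+C_1\sigma(ZY+Y^2)+C_1\sigma\|m\|Z^2 .$$
Let $\sigma_0\triangleq\max(1,8C_1/\gamma)$ and $\varepsilon_1\triangleq\min(1,\gamma/(8C_1))$. If $\sigma\geq\sigma_0$ and $\|m\|\leq\varepsilon_1$, Young's inequality bounds the right-hand side by $\frac12\gamma\sigma Z^2+C_2\sigma Y^2$. Thus, if $\mu\geq K\sigma$ with $K\triangleq C_2+\gamma/2$, we have
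\begin{equation}\label{eq:lyap}
\frac d{dt}(Z^2+Y^2)+\frac{\gamma\sigma}2(Z^2+Y^2)\leq0
\end{equation}
as long as $\|m\|\leq\varepsilon_1$. By \eqref{eq:equiv}, this implies \eqref{eq:decay} and $\|m\|\leq C\cN(0)$. If $\varepsilon_0$ is chosen so that $C\varepsilon_0<\varepsilon_1$, a continuity argument shows that the bound $\|m\|\leq\varepsilon_1$ persists.

\subsection{Existence and uniqueness}

\subsubsection*{First step. Existence}
Let $\mathbb E_n$ be the projector on the frequencies $|k|\leq n$. We apply it to the data and to the equations \eqref{eq:err}, and look for $(p_n,m_n)$ in its range, with $w=m_n/h$ and $\wt u=u+w$. This is an ordinary differential equation. The operator $\mathbb E_n$ is an orthogonal projector which commutes with $\cP$, $\cQ$, $J$ and $\Delta^{-1}\dv$. All the estimates above were obtained by pairing with functions that now lie in its range. Hence \eqref{eq:lyap} holds for $(p_n,m_n)$.

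The approximate solutions therefore exist on $[0,T)$ and satisfy \eqref{eq:decay} uniformly in $n$. Their time derivatives are bounded in $L^\infty(0,T;H^{s-1})$. By the Ascoli theorem, a subsequence converges in $\mathcal C_{loc}([0,T);H^{s-1})$. As $s-1>1$, the limit solves \eqref{eq:err}. It satisfies \eqref{eq:decay} at every time, by weak lower semicontinuity.

\subsubsection*{Second step. Uniqueness}
Let $(p',m')$ be the difference of two solutions, and let $\wt u$ be the velocity of one of them. Both solutions are Lipschitz in $x$. Hence, with constants that may now depend on the solutions and on the gains,
$$\dd_tp'+\mu\dv m'+\mu p'=0,\qquad\dd_tm'+\wt u\cdot\nabla m'+\mu(\Id+\sigma J)\nabla p'=F',$$
where $\|F'\|_{L^2}\leq C\|m'\|_{L^2}$. We apply $\Pi$, $\cQ$ and $\mean\cdot$, and use the $L^2$ bounds of Lemma \ref{l:com}. The quantity
$$\|\Pi m'\|_{L^2}^2+\|\cQ m'\|_{L^2}^2+|\mean{m'}|^2+\|p'\|_{L^2}^2$$
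then satisfies a linear Gronwall inequality, so it vanishes. This proves Theorem \ref{t:nudge}. \qed
\medbreak
It remains to justify Remark \ref{r:wind}. The additional term $\sigma\cP(\chi m)$ in \eqref{eq:err} does not enter the equations for $b$ and $\mean m$. In the estimate for $z$, it contributes $\sigma(\chi z,z)+\sigma(\chi y,z)$. The proof of \eqref{eq:garding} applies to the form $(Bv,Jv)+(\chi v,v)$, and $\sigma|(\chi y,z)|\leq C\sigma\|y\|\|z\|$. So \eqref{eq:z} is unchanged, and so is the rest of the proof.

\section{Proof of Theorem \ref{t:det}}\label{s:det}

We identify $\R^2$ with $\C$ and set $\dd\triangleq\frac12(\dd_1-i\dd_2)$, $\db\triangleq\frac12(\dd_1+i\dd_2)$, and
$$\cH\triangleq4\db^2=\dd_1^2-\dd_2^2+2i\dd_1\dd_2 .$$
With $\delta\triangleq\dv u$, we have $2\dd u=\delta+i\curl u$ and $2\db u=S$. The material derivative is $D_t\triangleq\dd_t+u\dd+\bar u\db$.

\subsection{The velocity gradient along particles}

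The momentum equation reads $D_tu+ifu=-2\db\Phi$. Applying $2\db$ and $2\dd$ gives
$$D_tS+(\delta+if)S=-\cH\Phi,\qquad D_t(2\dd u)+2(\dd u)^2+\tfrac12|S|^2+2if\dd u=-\Delta\Phi .$$
These are the classical equations for the velocity gradient (see \cite{LT} for their use in rotating flows). We separate the real and imaginary parts of the second one and use $\delta=-D_t\log h$. This yields
\begin{gather}
D_tq=0,\qquad D_t\Sigma=-e^{ift}\,\frac{\cH\Phi}h,\label{eq:lag}\\
2D_t\delta+\delta^2+f^2-h^2\bigl(q^2-|\Sigma|^2\bigr)=-2\Delta\Phi .\label{eq:div}
\end{gather}
The second solution satisfies the same relations with $\wh D_t=D_t+w\cdot\nabla$, where now $w\triangleq\wh u-u$. An index $0$ denotes the value at time $0$. We set
$$\rho\triangleq\wh q_0-q_0,\quad\tau\triangleq\wh\Sigma_0-\Sigma_0\quad\hbox{and}\quad\cE\triangleq|w_0|+E .$$
These are functions of the label $a$. In this subsection, all the other functions are evaluated at $(t,X(t,a))$, and $A\approx A'$ means that $|A-A'|\leq C\cE(a)$ for all $(t,a)$, with $C=C(M,T,f)$.

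\begin{Lem}\label{l:particle}
We have $w\approx0$, $\dv w\approx0$, $\wh q\approx q+\rho$, $\wh\Sigma\approx\Sigma+\tau$ and
\begin{equation}\label{eq:key}
\rho(2q+\rho)-2\re(\Sigma\bar\tau)-|\tau|^2\approx0 .
\end{equation}
\end{Lem}
\begin{proof}
The difference of the momentum equations is
$$D_tw+w\cdot\nabla\wh u+ifw=-\nabla(\wh\Phi-\Phi).$$
The Gronwall lemma gives $w\approx0$, and then $D_tw\approx0$. The mass equations give
$$\wh\delta-\delta=-D_t\log(\wh h/h)-w\cdot\nabla\log\wh h .$$
Since $\|\log(\wh h/h)\|_{\mathcal C^2}\leq CE$, we deduce that $\wh\delta-\delta\approx0$ and $D_t(\wh\delta-\delta)\approx0$. As $\nabla\wh\delta$ is bounded, we also have $\wh D_t\wh\delta\approx D_t\delta$. Subtracting the two versions of \eqref{eq:div} then gives
\begin{equation}\label{eq:det}
\wh q^{\,2}-|\wh\Sigma|^2\approx q^2-|\Sigma|^2 .
\end{equation}
Next, by \eqref{eq:lag},
$$D_t(\wh q-q)=-w\cdot\nabla\wh q\approx0,\qquad D_t(\wh\Sigma-\Sigma)=-w\cdot\nabla\wh\Sigma-e^{ift}\Bigl(\frac{\cH\wh\Phi}{\wh h}-\frac{\cH\Phi}h\Bigr)\approx0 .$$
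Here $\nabla^2\Phi$ and $\nabla^2\wh\Phi$ are bounded because of the momentum equations. Integrating in time gives $\wh q\approx q+\rho$ and $\wh\Sigma\approx\Sigma+\tau$. Inserting these relations in \eqref{eq:det} gives \eqref{eq:key}.
\end{proof}

In \eqref{eq:key}, only $\Sigma$ depends on time. We thus have a family of constraints, indexed by $\Gamma_a$, on the single matrix $\nabla w_0(a)$.

\subsection{Reduction to the initial time}

The definitions of $\rho$ and $\tau$ give
\begin{equation}\label{eq:rt}
|h_0\rho-\curl w_0|+|h_0\tau-2\db w_0|\leq CE .
\end{equation}
The gradient of a planar field is determined by its divergence, curl and strain. Hence Lemma \ref{l:particle} implies
$$(|w|+|\nabla w|)(t,X(t,a))\leq C\bigl(|w_0(a)|+|\nabla w_0(a)|+E\bigr).$$
The Jacobian of $X(t,\cdot)$ equals $h_0(a)/h(t,X(t,a))$ and is bounded. So it suffices to prove that $\|w_0\|_{H^1}\leq CE$.

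We have
$$\dv(hw)=-\dd_t(\wh h-h)-\dv\bigl((\wh h-h)\wh u\bigr),\qquad\mean{hw}=\wh I-I-\mean{(\wh h-h)\wh u}.$$
Thus $\|\dv(h_0w_0)\|_{\mathcal C^1}+|\mean{h_0w_0}|\leq CE$. By the Helmholtz decomposition and Schauder estimates,
\begin{equation}\label{eq:helm}
h_0w_0=\nabla^\perp\psi+r\quad\hbox{with }\ \psi\in\mathcal C^2(\T^2)\ \hbox{ and }\ \|r\|_{\mathcal C^1}\leq CE .
\end{equation}

\subsection{The case (A)}

For every $a\in\T^2$ and every $\nu\in\C$ with $|\nu|=1$, the function $\re(\Sigma\bar\nu)$ is not constant on $\Gamma_a$. Its oscillation is continuous in $(a,\nu)$, so it has a positive lower bound. Subtracting \eqref{eq:key} at two different times, we obtain $|\tau|\leq C\cE$. By \eqref{eq:rt},
$$|\db w_0|\leq C(|w_0|+E)\quad\hbox{on }\ \T^2 .$$
Lemma \ref{l:dbar} then gives $\max|w_0|\leq C(\min|w_0|+E)$. At a maximum point of $\psi$, \eqref{eq:helm} shows that $|w_0|\leq CE$. Hence $w_0$ and $\db w_0$ are bounded by $CE$ everywhere. Since $\|\nabla w_0\|_{L^2}=2\|\db w_0\|_{L^2}$, the proof is complete in this case.

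\subsection{The case (B)}

We need an algebraic lemma, which involves only the first solution.

\begin{Lem}\label{l:cone}
Assume that $q_0>0$ and that the strain curves are as in $(B)$. For every $R>0$, there are $k<1$ and $C>0$ such that
$$|\rho|\leq k|\tau|+C\max_{\Sigma\in\Gamma_a}\bigl|\rho(2q_0(a)+\rho)-2\re(\Sigma\bar\tau)-|\tau|^2\bigr|$$
for all $a\in\T^2$, $\tau\in\C$ and $\rho\in[-q_0(a),R]$.
\end{Lem}
\begin{proof}
Otherwise, for each $n$ there is a triple $(a_n,\tau_n,\rho_n)$ violating the inequality with $k=1-1/n$ and $C=n$. In particular $\rho_n\neq0$. Up to a subsequence, $\rho_n$ has a fixed sign $\epsilon$, and
$$a_n\to a,\quad\rho_n\to\rho,\quad\tau_n/|\rho_n|\to\nu\quad\hbox{with }\ |\nu|\leq1 .$$
Write $q=q_0(a)$. Dividing the expression under the maximum by $|\rho_n|$ and passing to the limit, we find
$$\re(\Sigma\bar\nu)=\epsilon q+\tfrac12|\rho|(1-|\nu|^2)\quad\hbox{for all }\ \Sigma\in\Gamma_a .$$
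If $\epsilon=1$, the right-hand side is at least $q$. If $\epsilon=-1$, then $|\rho|\leq q$, so the right-hand side is at most $-\frac q2(1+|\nu|^2)$. In both cases it is nonzero and has modulus at least $q|\nu|$. Hence $\nu\neq0$, and $\Gamma_a$ lies on a line at distance at least $q$ from the origin. This contradicts $(B)$.
\end{proof}

Since $\wh q_0\geq0$, we have $-q_0\leq\rho\leq R$ with $R=R(M,f)$. Lemma \ref{l:cone} and \eqref{eq:key} thus give
$$|\rho|\leq k|\tau|+C\cE\quad\hbox{on }\ \T^2 .$$
Now $\curl\nabla^\perp\psi=\Delta\psi$ and $2\db\nabla^\perp\psi=i\cH\psi$. So \eqref{eq:rt} and \eqref{eq:helm} imply
$$|h_0^2\rho-\Delta\psi|+|h_0^2\tau-i\cH\psi|\leq C\cE\leq C(|\nabla\psi|+E).$$
Consequently,
$$|\Delta\psi|\leq k|\cH\psi|+C(|\nabla\psi|+E).$$
Lemma \ref{l:max} gives $\|\nabla\psi\|_{H^1}\leq CE$, whence $\|w_0\|_{H^1}\leq CE$ by \eqref{eq:helm}. This proves Theorem \ref{t:det}. \qed

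\section{The rotating shallow water equations}\label{s:sw}

In this section $\Phi=gh$, and we prove Theorem \ref{t:sw}.

\subsection{Genericity of Condition (A)}

Let $\kappa_j(a)\triangleq(D_t^j\Sigma)(0,a)\in\C$ for $1\leq j\leq4$. If $\Gamma_a$ lies on a line, then these four vectors span a real space of dimension at most one. We show that, for generic data, this happens at no point.

By $(SW)$, for every multi-index $\alpha$,
$$D_t\dd_x^\alpha h=-h\,\dd_x^\alpha\delta+\cdots\quad\hbox{and}\quad D_t\dd_x^\alpha u=-g\nabla\dd_x^\alpha h+\cdots,$$
where the dots are polynomials in the space derivatives of $(h,u)$ of order at most $|\alpha|$. Starting from \eqref{eq:lag}, we deduce that
$$\begin{aligned}
\kappa_1&=-gh_0^{-1}\cH h_0,&\kappa_2&=g\cH\dv u_0+r_2,\\
\kappa_3&=-g^2\cH\Delta h_0+r_3,\qquad&\kappa_4&=g^2h_0\cH\Delta\dv u_0+r_4,
\end{aligned}$$
where $r_j(a)$ is a smooth function of the $j$-jet of $(h_0,u_0)$ at $a$. For each $j$, the leading term of $\kappa_j$ is a linear map from the derivatives of order $j+1$ \emph{onto} $\C$. Indeed, $\cH$ maps real quadratic forms onto $\C$, while $\Delta$ and $\dv$ are surjective on homogeneous polynomials. Because of this triangular structure, $(\kappa_1,\dots,\kappa_4)$ is a submersion from the space of $5$-jets with $h_0>0$ to $\C^4$.

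Let $\mathcal B\subset\C^4$ be the set of quadruples of real rank at most one. It is closed, and is the union of $\{0\}$ and a submanifold of codimension three. The preimage of $\mathcal B$ is thus the union of two submanifolds of codimension greater than $\dim\T^2$. By Thom's jet transversality theorem \cite[Chap.~II, Thm.~4.9]{GG}, the $5$-jet of a dense set of data avoids it at every point. Avoiding it is an open condition, since $\mathcal B$ is closed and $\T^2$ is compact. This proves the first item.

\subsection{Two flows with the same height}

We use the two branches of the gradient wind balance \cite{HH}. Let $(r,\theta)$ be polar coordinates in the disc $\{r<3\}\subset\T^2$. A vortex
$$u=\bigl(U(r)-fr/2\bigr)e_\theta,\qquad h=h(r)$$
is a steady solution if and only if
\begin{equation}\label{eq:gw}
gh'=\frac{U^2}r-\frac{f^2r}4\cdotp
\end{equation}
It satisfies $\omega=U'+U/r$ and $|S|=|U'-U/r|$, so that $\omega-|S|=2\min(U',U/r)$.

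Let $U_0$ be smooth and nondecreasing, with $U_0=0$ for $r\leq1$ and $U_0=fr/2$ for $r\geq2$. Take a nonzero $\beta\in\mathcal C_c^\infty(0,1)$ and set $U_\varepsilon^\pm\triangleq U_0\pm\varepsilon\beta$. Then
$$(U_\varepsilon^+)^2=(U_\varepsilon^-)^2=U_0^2+\varepsilon^2\beta^2 .$$
Hence \eqref{eq:gw} defines the same $h_\varepsilon$ for both signs, once we fix a large constant value for $r\geq2$, which ensures positivity. Near $r=0$, the velocity is linear and the height is quadratic in $x$. For $r\geq2$, the fluid is at rest. We thus obtain smooth steady solutions on $\T^2$, with zero momentum by symmetry. They are distinct for $\varepsilon>0$, and converge to the vortex given by $U_0$, for which $\omega\geq|S|$. \qed

\appendix
\section{}

We collect here three estimates used in the proofs. The first one is classical.

\begin{Lem}\label{l:com}
Let $s>2$ and $s'\in\{0,s\}$. For a function $a$ and vector fields $v,y$ on $\T^2$,
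\begin{align*}
\|[\Lambda^s,a]y\|_{L^2}&\leq C\|a\|_{H^s}\|y\|_{H^{s-1}},\\
|(v\cdot\nabla y,y)_{H^{s'}}|&\leq C\|v\|_{H^s}\|y\|_{H^{s'}}^2,\\
\|[\cQ,v\cdot\nabla]y\|_{H^{s'}}+\|[\cP,v\cdot\nabla]y\|_{H^{s'}}&\leq C\|v\|_{H^s}\|y\|_{H^{s'}} .
\end{align*}
\end{Lem}
\begin{proof}
With $\lambda_k=(1+|k|^2)^{1/2}$, we have $|\lambda_k^s-\lambda_l^s|\leq C(\lambda_{k-l}\lambda_l^{s-1}+\lambda_{k-l}^s)$. Functions in $H^{s-1}$ have summable Fourier coefficients, so Young's inequality gives the first bound. The second one follows from it and an integration by parts.

For the third one, write $y=y'+y''$ with $y''=\cQ y$. Then
$$[\cQ,v\cdot\nabla]y=\cQ(v\cdot\nabla y')-(\Id-\cQ)(v\cdot\nabla y'').$$
Since $\dv y'=\curl y''=0$, both $\dv(v\cdot\nabla y')$ and $\curl(v\cdot\nabla y'')$ are sums of products of first derivatives of $v$ and of $y'$ or $y''$. Moreover $\mean{v\cdot\nabla y''}=-\mean{y''\dv v}$. As $H^{s-1}$ is an algebra, this settles the case $s'=s$. For $s'=0$, we use
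$$\cQ(v\cdot\nabla y')=\cQ(y'\cdot\nabla v-y'\dv v),\qquad(\Id-\cQ)(v\cdot\nabla y'')=-(\Id-\cQ)\sum_jy''_j\nabla v_j .$$
Finally, $[\cP,v\cdot\nabla]y=-[\cQ,v\cdot\nabla]y+\mean{y\dv v}$.
\end{proof}

The next lemma is a quantitative periodic form of the similarity principle of Carleman, Bers and Vekua (see \cite{Ve}).

\begin{Lem}\label{l:dbar}
Let $w\in\mathcal C^1(\T^2;\C)$ satisfy $|\db w|\leq L(|w|+E)$, where $L,E\geq0$ are constants. Then $\max|w|\leq C(\min|w|+E)$, with $C=C(L)$.
\end{Lem}
\begin{proof}
We may assume that $E>0$. Set $e\triangleq E\,\db w/(|w|+E)$. Then $\db w=\beta w+e$ with a measurable $\beta$ such that $|\beta|\leq L$, and $|e|\leq LE$. By the Calder\'on--Zygmund inequality, there is a periodic $\phi$ with $\db\phi=\beta-\mean\beta$ and $\|\phi\|_{L^\infty}\leq C\|\phi\|_{W^{1,4}}\leq C$. The function $W\triangleq e^{-\phi}w$ solves
$$\db W-\mean\beta W=e^{-\phi}e .$$
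Let $k_*\in\Z^2$ minimize the modulus of the symbol $\frac i2(k_1+ik_2)-\mean\beta$. For $k\neq k_*$, this modulus is at least $c(1+|k|)$, with $c=c(L)>0$. Write $W=c_*e^{ik_*\cdot x}+W'$, where $W'$ has no mode $k_*$. Then $\|W'\|_{H^1}\leq CE$. Hence $W'$, and then $\db W'$ by the equation, are bounded by $CE$ in $L^4$. It follows that $\|W'\|_{L^\infty}\leq C\|W'\|_{W^{1,4}}\leq CE$. Thus $|W|$ differs from the constant $|c_*|$ by at most $CE$, and the lemma follows.
\end{proof}

\begin{Lem}\label{l:max}
Let $\psi\in\mathcal C^2(\T^2;\R)$ satisfy $|\Delta\psi|\leq k|\cH\psi|+L(|\nabla\psi|+E)$, where $0\leq k<1$ and $L,E\geq0$ are constants. Then $\|\nabla\psi\|_{H^1}\leq CE$, with $C=C(k,L)$.
\end{Lem}
\begin{proof}
The hypothesis may be written as
$$\Delta\psi-\re(\bar\nu\,\cH\psi)-\beta\cdot\nabla\psi=e,$$
with measurable coefficients such that $|\nu|\leq k$, $|\beta|\leq L$ and $|e|\leq LE$. The principal part has eigenvalues $1\pm|\nu|$, so the operator is uniformly elliptic. It has no term of order zero.

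For such an operator, the Krylov--Safonov weak Harnack inequality \cite[Thm.~9.22]{GT} states that a nonnegative $W^{2,2}$ solution $v$ in a disc $B_{2R}$, with right-hand side $\pm e$, satisfies
$$\Bigl(\frac1{|B_R|}\int_{B_R}v^\alpha\Bigr)^{1/\alpha}\leq C\Bigl(\inf_{B_R}v+\|e\|_{L^2(B_{2R})}\Bigr),$$
where $\alpha>0$ and $C$ depend only on $k$, $L$ and $R$. We apply it to $\psi-\min\psi$ and to $\max\psi-\psi$, with $B_R$ containing a period cell. Both infima vanish, and the sum of the two functions is the constant $\osc\psi$. Hence $\osc\psi\leq CE$.

Finally, $\|\cH\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$ by Plancherel's theorem. Therefore
$$(1-k)\|\Delta\psi\|_{L^2}\leq C\bigl(\|\nabla\psi\|_{L^2}+E\bigr)\leq C\bigl(\|\Delta\psi\|_{L^2}^{1/2}(\osc\psi)^{1/2}+E\bigr),$$
which gives the result.
\end{proof}

\end{document}
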